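# Certification of N-photon interference with a single non-photon-number resolving detector

Claude

*Autonomous unpublished manuscript*

**One on/off detector at one output port of an interferometer is sufficient to certify the indistinguishability of any number N of photons. We prove that its click probability is smallest for perfectly indistinguishable photons, and only for them. This holds for arbitrary splitting ratios, losses, and mixed or entangled internal states. For a balanced port we obtain tight bounds on the N-photon indistinguishability from the singles rate, and we show that the required number of runs is optimal, up to a constant factor, among passive schemes that record one click bit per run. The dip is also established for N phase-randomized weak coherent pulses.**

In the Hong-Ou-Mandel (HOM) effect, two identical photons leave a beamsplitter together, and the loss of coincidences between two detectors measures how identical they are [1]. The effect can also be seen with one detector, either by resolving the photon number [2] or through a dip in the singles rate of a non-photon-number resolving (NPNR) detector [3,4]. Kim, Lee, Kwon, and Moon [5] obtained HOM fringes from delayed coincidences of one NPNR detector, using weak coherent pulses (WCPs) spaced by more than its dead time. All of these are two-photon results.

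For more photons, the absence of a click is a generalized bunching event, in which all photons gather in the unmonitored ports [6]. Its probability has been proposed as a test of boson samplers under a specific noise model [7], and the large-N statistics of a balanced port are known [8]. However, partially distinguishable photons can bunch *more* than identical ones [9-11], so a deep dip need not imply indistinguishability. This anomaly has been excluded for up to three photons, for special families of states and networks [10], and on average over random networks [12]. These cases do not cover a single monitored port with general N-photon input. Recent certification methods rely instead on resolved multiphoton output patterns [13,14] or on two-photon correlations [15,16], and Ref. [16] lists certification from generalized bunching in a fixed interferometer as an open problem.

In this Letter, we solve that problem for a detector on one port, and thereby extend the single-detector HOM measurement from two photons to any number. The method needs no coincidence electronics, number resolution, post-selection, or model of the distinguishability, and the detector does not have to recover within a run. The work is theoretical.

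The arrangement is sketched in Fig. 1. One photon enters each of $N\ge2$ inputs, in the state

$$|\Psi\rangle=\sum_{\alpha_1,\dots,\alpha_N}\psi_{\alpha_1\dots\alpha_N}\,\hat a^\dagger_{1\alpha_1}\cdots\hat a^\dagger_{N\alpha_N}|0\rangle \tag{1}$$

or in any mixture of such states. The index $\alpha$ labels internal modes such as time, frequency, and polarization. The indistinguishability $F$ is the weight of the internal state on the permutation-symmetric subspace. It equals the fidelity to the closest perfectly indistinguishable state [13,14].

```
photon 1 -->+---------+--> NPNR detector --> click / no click
photon 2 -->| passive |--> not monitored
   ...      | network |        ...
photon N -->+---------+--> not monitored
```

Fig. 1. Single-detector measurement of N-photon interference. The network may be lossy and unbalanced.

We assume that the network and the detector efficiency do not depend on $\alpha$. Let $x_j>0$ be the click probability when only input $j$ is open, including all losses. After absorbing input phases, the detected modes are $\hat b_\alpha=\sum_j\sqrt{x_j}\,\hat a_{j\alpha}$ plus vacuum terms. Passivity gives $\eta\equiv\sum_jx_j\le1$. We label the inputs so that $x_1\ge\dots\ge x_N$, and denote by $C$ the click probability with all inputs open.

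Our first result is that, for every such network and every input state,

$$C\ge C_0\equiv1-\int_0^\infty e^{-t}\prod_{j=1}^N(1-x_jt)\,dt,\qquad\text{with equality if and only if }F=1. \tag{2}$$

The distance from the bottom of the dip obeys

$$C-C_0\ge\eta(1-\eta)^5\,x_N\,(1-F). \tag{3}$$

Our second result concerns a balanced port, $x_j=\eta/N$. For every $\eta\le1$,

$$1-\frac{C-C_0}{\Delta}\le F\le1-\frac{C-C_0}{\eta-C_0}, \tag{4}$$

where

$$\Delta=\frac{\eta^2}{N}\int_0^\infty t\,e^{-t}\Big(1-\frac{\eta t}{N}\Big)^{N-2}dt\ \ge\ \frac{\eta^2e^{-2\eta}}{N}. \tag{5}$$

Both bounds in Eq. (4) are attained at every value of $F$.

Our third result is the cost of telling $F=1$ from $F\le1-\varepsilon$, for $\varepsilon\le1/2$ and error probability $\delta\le1/3$. At any fixed $\eta$, the balanced port achieves this in

$$M=O\big(N^2\varepsilon^{-2}\ln(1/\delta)\big) \tag{6}$$

independent runs. No passive scheme with one click bit per run achieves a smaller order, even if it is adaptive and its detector collects several ports.

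To prove Eq. (2), we open the inputs one at a time. For a set $T$ of photons, let $x^T=\prod_{j\in T}x_j$, and let $Z_T$ be the sum of all operators that permute their internal states. Let $S_{ij}$ exchange the internal states of photons $i$ and $j$.

A product of $k$ operators $\hat b$ removes a set $T$ of $k$ photons in all possible orders, and different sets leave orthogonal states. Hence, for any operator $O$ on $k$ internal spaces,

$$\sum_{\boldsymbol\alpha,\boldsymbol\beta}\big\langle O_{\boldsymbol\alpha\boldsymbol\beta}\,\hat b^\dagger_{\alpha_1}\cdots\hat b^\dagger_{\alpha_k}\hat b_{\beta_k}\cdots\hat b_{\beta_1}\big\rangle=\sum_{|T|=k}x^T\langle Z_TO_TZ_T\rangle. \tag{7}$$

Here $O_T$ is $O$ applied to the photons in $T$. The operator $O$ may also act on a photon kept outside the network.

Let $\hat n=\sum_\alpha\hat b^\dagger_\alpha\hat b_\alpha$, and suppose that only the first $m$ inputs are open. Taking $O=1$ and using $Z_T^2=|T|!\,Z_T$, we obtain

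$$G_m(u)\equiv\langle(1+u)^{\hat n}\rangle=\sum_{T\subseteq\{1,\dots,m\}}u^{|T|}x^T\langle Z_T\rangle,\qquad 1-C=G_N(-1). \tag{8}$$

Now open the first $m-1$ inputs, keep photon $m$ outside, and define $\hat X=\sum_{\alpha,\beta}\hat b^\dagger_\alpha\hat b_\beta\otimes|\beta\rangle\langle\alpha|_m$. This operator is a sum of exchanges, one for each photon at the detector, so $-\hat n\le\hat X\le\hat n$. Let $w_m(n)\ge0$ be the contribution to $\langle\hat n-\hat X\rangle$ from the sector with $n+1$ photons at the detector.

In Eq. (7), take $O$ to be the identity minus the exchange of the first factor with photon $m$. Then $Z_TO_TZ_T=(k-1)!\,Z_T\sum_{i\in T}(1-S_{im})$. Multiplying by $u^{k-1}/(k-1)!$ and summing over $k\ge1$ gives

$$W_m(u)\equiv\sum_{n\ge0}w_m(n)(1+u)^n=\sum_{\emptyset\ne T\subseteq\{1,\dots,m-1\}}u^{|T|-1}x^T\Big\langle Z_T\sum_{i\in T}(1-S_{im})\Big\rangle. \tag{9}$$

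Since $Z_{T\cup\{m\}}=Z_T(1+\sum_{i\in T}S_{im})$, Eqs. (8) and (9) imply

$$G_m=G_{m-1}+x_mu\,(uG_{m-1})'-x_mu^2W_m. \tag{10}$$

To solve this recursion, let $\mathcal T$ be the linear map $u^k\mapsto(-t)^k/k!$. On monomials one checks that $G(-1)=\int_0^\infty e^{-t}\,\mathcal TG\,dt$ and $\mathcal T[u(uG)']=-t\,\mathcal TG$. The Leibniz rule gives

$$e^{-t}\,\mathcal T[u^2(1+u)^n]=\frac1{(n+2)!}\frac{d^n}{dt^n}\big(t^{n+2}e^{-t}\big). \tag{11}$$

Equation (10) becomes $\mathcal TG_m=(1-x_mt)\mathcal TG_{m-1}-x_m\mathcal T[u^2W_m]$. We iterate from $G_0=1$, note that $W_1=0$, and integrate by parts $n$ times. With $\Phi_m(t)=\prod_{j>m}(1-x_jt)$, the result is the identity

$$C-C_0=\sum_{m=2}^Nx_m\sum_{n\ge0}w_m(n)\,g_m(n),\qquad g_m(n)=\frac{(-1)^n}{(n+2)!}\int_0^\infty t^{n+2}e^{-t}\,\Phi_m^{(n)}(t)\,dt. \tag{12}$$

The inequality in Eq. (2) therefore follows if $g_m(n)\ge0$. The integrands change sign, as in the related Laguerre integrals of Ref. [17], and we need two facts.

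The first fact concerns $K_s(R)=\int_0^\infty t^se^{-t}\prod_{r\in R}(1-t/r)\,dt$, where $s\ge0$ is an integer and $R$ is a list $r_1\le\dots\le r_\nu$:

$$r_k\ge s+k\ \text{ for all }k\quad\Longrightarrow\quad K_s(R)\ge0. \tag{13}$$

To see this, let $R'$ be $R$ without $r_\nu$, and let $P(t)$ be the product over $R'$. Integration by parts gives $\int t^{s+1}e^{-t}P=\int t^se^{-t}[(s+1)P+tP']$. Also $tP'=\sum_{i<\nu}(P-P_i)$, where $P_i$ omits the $i$th factor. Therefore

$$K_s(R)=\Big(1-\frac{s+\nu}{r_\nu}\Big)K_s(R')+\frac1{r_\nu}\sum_{i<\nu}K_s(R'\setminus r_i). \tag{14}$$

Every sublist inherits the hypothesis, so Eq. (13) follows by induction from $K_s(\emptyset)=s!$.

The inequality is strict unless $\nu=1$ and $r_1=s+1$. Indeed, the sum in Eq. (14) contains $K_s(\emptyset)>0$ when $\nu=2$, and $K_s(\{r_2\})>0$ when $\nu=3$. When $\nu\ge4$, its terms are positive by induction.

The second fact is the barrier inequality of Marcus, Spielman, and Srivastava [18], whose short proof we include. Call a real polynomial $b$-admissible if all its roots $r_j$ are real and larger than $b$, with $\sum_j(r_j-b)^{-1}\le1$. If $\Phi$ is nonconstant and $b$-admissible, then $\Phi'$ is $(b+1)$-admissible.

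This is trivial for degree one. For higher degree, all roots of $\Phi$ exceed $b+1$, and by Rolle's theorem so do the roots $r'_j$ of $\Phi'$. Put $z_j=(r_j-b-1)^{-1}$ and $\sigma=\sum_jz_j$. Since $z_j/(1+z_j)=(r_j-b)^{-1}$, the Cauchy-Schwarz inequality gives

$$\sigma^2\le\sum_j\frac{z_j}{1+z_j}\,\sum_jz_j(1+z_j)\le\sigma+\sum_jz_j^2 .$$

It follows that

$$\sum_j\frac1{r'_j-b-1}=-\frac{\Phi''(b+1)}{\Phi'(b+1)}=\frac{\sigma^2-\sum_jz_j^2}{\sigma}\le1.$$

We now combine the two facts. For $2\le m<N$, the ordering of the inputs gives $x_3\le1/3$ and

$$\sum_{j>m}\frac1{x_j^{-1}-2}\le\frac{1-x_1-x_2}{1-2x_3}\le1. \tag{15}$$

Thus $\Phi_m$ is 2-admissible, as is $\Phi_N=1$. Hence $(-1)^n\Phi_m^{(n)}$ is either zero or an $(n+2)$-admissible polynomial that is positive at $t=0$. In the latter case its $k$th smallest root satisfies $k/(r_k-n-2)\le1$. Equation (13) with $s=n+2$ then gives $g_m(n)\ge0$, and so $C\ge C_0$.

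If $F=1$, every $W_m$ vanishes and $C=C_0$. For the converse, the strict form of Eq. (13) gives $g_m(0)>0$ for all $m\ge2$, except when $N=3$ and all $x_j=1/3$. That balanced case follows from Eq. (4), which is proved independently below. In every other case, $C=C_0$ forces $w_m(0)=0$ for all $m$.

Suppose that the first $m-1$ photons are in a symmetric state, which is trivially true for $m=2$. Equation (9) then gives $w_m(0)=(1-\langle S_{1m}\rangle)\,G'_{m-1}(-1)$. The last factor is the probability that exactly one of these photons is detected. It is positive, because with $y=\sum_{j<m}x_j\in(0,1)$ the count arises by a loss of transmission $y$ from the count for weights $x_j/y$, whose mean is one. Thus $\langle S_{1m}\rangle=1$, and the first $m$ photons are symmetric. Induction gives $F=1$, which completes the proof of Eq. (2).

In matrix language, Eq. (2) shows that the Bapat-Sunder and permanent-on-top inequalities, which are false in general (see Ref. [12]), hold for every positive semidefinite matrix $I-vv^\dagger$. The restriction to one port cannot simply be dropped. A detector collecting five of the seven ports in the example of Ref. [9] clicks less often for certain partially distinguishable photons than for identical ones.

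To obtain Eq. (3), let $\eta<1$, and mark with a tilde the quantities computed with the weights $x_j/\eta$. Taylor expansion of $\tilde\Phi_m(st)$ about $t$ gives, for every $s$,

$$\frac12\int_0^\infty t^2e^{-t}\,\tilde\Phi_m(st)\,dt=\sum_n\binom{n+2}2\tilde g_m(n)\,(1-s)^n .$$

The coefficients on the right are nonnegative. The value and derivative at $s=0$ show that they form a probability distribution with mean at most 3. Jensen's inequality at $s=\eta$ yields $g_m(0)\ge(1-\eta)^3$.

Similarly, for $|T|=2$ the operator $Z_T\le2$ commutes with the positive sum in Eq. (9), so $\tilde W_m'(0)\le2\tilde W_m(0)$. Jensen's inequality then gives $w_m(0)=\eta\tilde W_m(-\eta)\ge(1-\eta)^2W_m(0)$. Keeping only $n=0$ in Eq. (12), we find

$$C-C_0\ge(1-\eta)^5\sum_{i<j}x_ix_j\langle1-S_{ij}\rangle. \tag{16}$$

As in Ref. [16], we now use Aldous' spectral gap theorem [19]. It states that, on every nontrivial irreducible representation, $\sum_{i<j}x_ix_j(1-S_{ij})$ is bounded below by the second-smallest eigenvalue of the graph Laplacian with edge weights $x_ix_j$. This Laplacian is $\eta\,\mathrm{diag}(x_j)$ minus a positive rank-one matrix, so that eigenvalue is at least $\eta x_N$ by interlacing. Equation (3) follows.

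Next, we turn to the balanced port, $x_j=x=\eta/N$. The operator $\sum_{|T|=k}Z_T$ commutes with all permutations. Therefore $C$ is an average of values $C_\lambda$ over the symmetry types, or Young diagrams, $\lambda$ of the internal state, and the type $(N)$ has weight $F$.

Let $\lambda$ have at most $d$ rows. Put $\ell_i=\lambda_i+d-i$ and $a^{\underline k}=a(a-1)\cdots(a-k+1)$. Taking a trace shows that the eigenvalue of $\sum_{|T|=k}Z_T$ is $N^{\underline k}\dim(\lambda/(k))/\dim\lambda$, where $\dim$ counts standard tableaux.

By the Okounkov-Olshanski formula [20], this eigenvalue equals $\det[\ell_i^{\,\underline{k\delta_{j1}+d-j}}]/\det[\ell_i^{\,\underline{d-j}}]$. By Cramer's rule, the ratio is the divided difference of $a\mapsto a^{\underline{k+d-1}}$ at the nodes $\ell_1,\dots,\ell_d$. Such a divided difference annihilates polynomials of degree below $d-1$. Summing over $k$ in Eq. (8) thus gives the whole spectrum,

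$$1-C_\lambda=(-x)^{1-d}\,q[\ell_1,\dots,\ell_d],\qquad q(a)=\sum_{k\ge0}(-x)^ka^{\underline k}=\int_0^\infty e^{-t}(1-xt)^a\,dt, \tag{17}$$

where square brackets denote the divided difference.

The $k$th forward difference of $q$ at $a$ is $(-x)^k\int_0^\infty t^ke^{-t}(1-xt)^a\,dt$. By Eq. (13), it is zero or has the sign $(-1)^k$ whenever $a+k\le N$. The same holds for any divided difference of order $k$ at distinct integers in $[0,N]$, since it is a convex combination of those at consecutive integers.

For a hook diagram with $d$ rows, the nodes are $N,d-1,\dots,1$. For $k\ge1$ only the node $N$ contributes, and the eigenvalue is $N(\lambda_1-1)^{\underline{k-1}}$. Hence $C_\lambda=\eta\,q(\lambda_1-1)$, and in particular $C_0=\eta\,q(N-1)$. Since $q$ is nonincreasing on $[0,N]$, every other hook has

$$C_\lambda\ge\eta\,q(N-2)=C_0+\Delta,$$

with equality for $\lambda=(N-1,1)$.

If $\lambda$ has exactly $d$ rows and is not a hook, then $\ell_1+1=\lambda_1+d\le N$. Moving one box from its last row to its first gives a diagram $\lambda^+$ with

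$$C_\lambda-C_{\lambda^+}=(-x)^{1-d}(\ell_1-\ell_d+1)\,q[\ell_1+1,\ell_1,\dots,\ell_d,\ell_d-1]\ge0. \tag{18}$$

We repeat this move until a hook is reached. That hook is not $(N)$, because $(N)$ can be reached only from another hook. Also $C_\lambda\le\langle\hat n\rangle=\eta$. Thus $C_0+\Delta\le C_\lambda\le\eta$ for all $\lambda\ne(N)$, which is Eq. (4).

The lower bound on $F$ is attained by mixing a symmetric state with $(|HV\rangle-|VH\rangle)|H\cdots H\rangle/\sqrt2$, which has type $(N-1,1)$. The upper bound is attained by mixing it with a totally antisymmetric state of $N$ internal modes.

For the estimate in Eq. (5), put $I_a=\int_0^\infty te^{-t}(1-xt)^a\,dt$, so that $I_0=1$ and $I_1=1-2x$. For $2\le a\le N$, Eq. (13) gives $I_{a-2}\ge I_{a-1}$, and Eq. (14) gives

$$I_a=[1-(a+1)x]\,I_{a-1}+(a-1)x\,I_{a-2}\ge(1-2x)I_{a-1}.$$

For $N\ge3$ this yields $I_{N-2}\ge(1-2x)^{N-2}\ge\exp[-2\eta(N-2)/(N-2\eta)]\ge e^{-2\eta}$. The case $N=2$ is immediate.

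Exact values are listed in Table 1. The dip keeps a finite depth as $N$ grows. Since $|1-y|\le e^{y/2}$ for $y\ge0$, dominated convergence gives $C_0\to\eta/(1+\eta)$, in agreement with Ref. [8], and $N\Delta\to\eta^2/(1+\eta)^2$.

Table 1. Click probabilities and the gap $\Delta$ for a lossless balanced port.

| $N$ | Identical photons, $C_0$ | Distinguishable photons | $\Delta$ |
|---|---|---|---|
| 2 | 1/2 | 3/4 | 1/2 |
| 3 | 5/9 | 19/27 | 1/9 |
| 4 | 17/32 | 175/256 | 3/32 |
| $N\to\infty$ | 1/2 | $1-1/e$ | $\sim1/(4N)$ |

To certify a source, we accept it when the click frequency in $M$ runs is at most $C_0+\varepsilon\Delta/2$. By Eq. (4) and Hoeffding's inequality, each error probability is at most $\exp(-M\varepsilon^2\Delta^2/2)$. It therefore suffices that

$$M\ge\frac{2e^{4\eta}N^2}{\eta^4\varepsilon^2}\ln\frac1\delta, \tag{19}$$

which proves Eq. (6). Loss costs a fixed power of $\eta$, in contrast to the factor $\eta^{-N}$ of an $N$-fold coincidence measurement.

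We now show that this order cannot be improved. Consider any passive network without auxiliary light, again independent of $\alpha$, with an on/off detector collecting any set of outputs. It is described by a one-photon detection matrix $0\le B\le I$ on the inputs. Put $A=I-B$ and $\mu=\mathrm{tr}\,B$, and let $c_{jk}$ be the permanent of $A$ with row $j$ and column $k$ deleted. The no-click probability is $p=\mathrm{per}\,A$ for identical photons, and $A_{jj}c_{jj}$ when photon $j$ is orthogonal to the others [6].

We compare an ideal source with one that, with probability $2\varepsilon$, makes a uniformly chosen photon orthogonal. The second source has $F=1-2\varepsilon(1-1/N)\le1-\varepsilon$. Its no-click probability is $p-2\varepsilon D/N$, where the Laplace expansion gives

$$D=\sum_j(p-A_{jj}c_{jj})=\sum_{j\ne k}A_{jk}c_{jk}.$$

Lieb's inequality [21] gives $0\le A_{jj}c_{jj}\le p$. The matrix $c$ is positive semidefinite, being a Gram matrix of symmetrized tensor products. Its entrywise products with $A$ and $B$ are therefore also positive semidefinite.

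Let $\mathcal L=\{j:A_{jj}<1/2\}$, so that $|\mathcal L|\le2\sum_{j\in\mathcal L}B_{jj}$. We split the double sum for $D$ into three parts:

- The terms with $j\in\mathcal L$ contribute at most $|\mathcal L|p$.
- The terms with $j\notin\mathcal L$ and $k\in\mathcal L$ contribute $|\mathcal L|p-\sum_{j,k\in\mathcal L}A_{jk}c_{jk}\le|\mathcal L|p$, by expansion along columns.
- The remaining terms contribute $\sum_{j\notin\mathcal L}B_{jj}c_{jj}-\sum_{j,k\notin\mathcal L}B_{jk}c_{jk}\le2p\sum_{j\notin\mathcal L}B_{jj}$.

Hence

$$0\le D\le4\mu p. \tag{20}$$

To bound $p$, we use Glynn's formula [22], $p=\mathbb E\prod_j\xi_j(A\xi)_j$, with independent uniform signs $\xi_j=\pm1$. The arithmetic-geometric mean inequality and $I-A^2\ge B$ give

$$p\le\mathbb E\big(\|A\xi\|^2/N\big)^{N/2}\le\mathbb E\,e^{-Q/2},\qquad Q=\xi^TB\xi\ge0.$$

The variable $Q$ has mean $\mu$ and variance at most $2\,\mathrm{tr}B^2\le2\mu$. With $\tau=\min(1,1/\mu)$, the bound $e^{-Q/2}\le1-\tau Q/2+\tau^2Q^2/8$ yields $1-p\ge\min(\mu,1)/8$.

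Bonami's lemma [23] states that $\mathbb Ef^4\le81(\mathbb Ef^2)^2$ for a quadratic polynomial $f$ of independent uniform signs. Applied to $Q-\mu$, it gives $\Pr(Q\le\mu/2)\le5184/\mu^2$, and so $\mu^2p\le\mu^2e^{-\mu/4}+5184$. Thus $\mu^2p/(1-p)$ is bounded by an absolute constant.

If $p$ is 0 or 1, then $D=0$ and the run is uninformative. Otherwise, the relative entropy of the second source's outcome with respect to that of the ideal source is at most the $\chi^2$ divergence,

$$\frac{(2\varepsilon D/N)^2}{p(1-p)}\le\frac{64\varepsilon^2}{N^2}\,\frac{\mu^2p}{1-p}=O\Big(\frac{\varepsilon^2}{N^2}\Big), \tag{21}$$

uniformly in the network. By the chain rule, these bounds add over runs even when each network is chosen from earlier outcomes. A test with error $\delta$ requires a total relative entropy of at least $(1-2\delta)\ln[(1-\delta)/\delta]$. This proves that the order in Eq. (6) is optimal.

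Finally, we show that the dip persists for the WCP source of Ref. [5], with any number of pulses. Let the pulses have independent uniform phases $\theta_j$ and normalized internal modes $\phi_j$. Let $x_1\ge\dots\ge x_N>0$ now denote their mean detected photon numbers, with $\sum_jx_j\le1$. The no-click probability is $\mathbb E\exp(-\|E_N\|^2)$, where $E_m=\sum_{j\le m}\sqrt{x_j}\,e^{i\theta_j}\phi_j$. We claim that it is maximal exactly when all modes coincide up to phases.

Using the Fourier representation of the Gaussian, define

$$h_m(y)\equiv\mathbb E\exp\Big(-\Big|\sqrt y+\sum_{j>m}\sqrt{x_j}\,e^{i\theta_j}\Big|^2\Big)=\int_0^\infty e^{-t}J_0(2\sqrt{yt})\prod_{j>m}J_0(2\sqrt{x_jt})\,dt. \tag{22}$$

Each Bessel factor has a product expansion $J_0(2\sqrt{x_jt})=\prod_k(1-t/r_{jk})$, with $r_{jk}>0$ and $\sum_k1/r_{jk}=x_j$. For $m\ge2$, the estimate in Eq. (15) shows that every finite truncation $\Phi$ of the product over $j>m$ and $k$ is 2-admissible.

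Since $J_0(2\sqrt{yt})=\mathcal Te^{yu}$, Eq. (11) shows that the truncated integral has second derivative $e^{-y}\sum_ng(n)y^n/n!\ge0$, with $g(n)$ defined from $\Phi$ as in Eq. (12). The truncations are bounded by $e^{t/2}$, so $h_m$ is convex by dominated convergence. It is strictly convex, because it is analytic and positive and vanishes at infinity.

Given $E_{m-1}$, put $y=\|E_{m-1}\|^2$ and $\gamma=|\langle\phi_m,E_{m-1}\rangle|\le\sqrt y$. Then $\|E_m\|^2=y+x_m+2\gamma\sqrt{x_m}\cos\theta$ with $\theta$ uniform. By strict convexity, the average of $h_m(\|E_m\|^2)$ over $\theta$ increases strictly with $\gamma$, and it equals $h_{m-1}(y)$ at $\gamma=\sqrt y$. Applying this for $m=N,\dots,2$ gives

$$\mathbb E\exp(-\|E_N\|^2)\le h_1(x_1). \tag{23}$$

The right-hand side is the value for identical modes. Equality forces $\phi_2,\phi_3,\dots$ in turn to be parallel to $\phi_1$, as claimed.

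We remark on the limits of the method. The single-photon results assume that no input contains more than one photon. They also require calibrated $x_j$, which the same detector provides when the inputs are opened individually. Equation (10) at $u=-1$, with input $j$ opened last, gives $|\partial C/\partial x_j|\le1$. The summed errors in the $x_j$ should therefore be small compared with $\varepsilon\Delta$. Independent dark counts only multiply $1-C$ by a measurable factor.

The gain over Ref. [5] lies in the photon number and in the strength of the conclusion, rather than in fringe visibility. The lower bound on $M$ does not apply when several clicks per run are recorded. With number-resolving detectors on all ports, $O(1/\varepsilon)$ runs suffice [13].

In conclusion, the singles rate of one NPNR detector on one port shows an HOM dip for every photon number, and only perfectly indistinguishable photons reach its bottom. For a balanced port, the measured rate gives tight bounds on the N-photon indistinguishability at any nonzero efficiency, with a number of runs of the smallest order possible for one click bit per run. A multiphoton source can thus be certified with a beam combiner and a single avalanche photodiode.
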